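\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\ent}{\mathcal{E}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\allowdisplaybreaks

\title{Near-Optimal Scheduling of the M/G/$k$ Queue at Every Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
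We study how $k$ identical servers should preemptively schedule a Poisson stream of jobs so as to minimize mean response time. With one server, the answer is classical: SRPT when job sizes are known, and the Gittins policy when they are not. With two or more servers the problem is a long-standing open one. These policies are asymptotically optimal in heavy traffic under tail assumptions, but we know of no efficient method that comes arbitrarily close to the optimum at a given load.

We give a polynomial-time approximation scheme for every fixed number of servers. For any $\eps>0$, it computes a policy whose mean response time is at most $1+\eps$ times that of any other policy. The exponent of the running time depends only on $k$ and $\eps$, however variable the job sizes are and however close the load is to capacity. Sizes may be known, unknown, estimated, or gradually revealed during service. The proof combines a distribution-free reduction to queues with a bounded number of jobs and a heavy-traffic guarantee that is uniform over all job distributions.
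\end{abstract}

\tableofcontents

\section{Introduction}

The order in which jobs are served can change their mean response time by orders of magnitude, without any change in capacity. For a single server with Poisson arrivals, the best order is well understood. Most computing and service systems have several servers, however, and a job can occupy only one of them at a time.

This paper concerns the basic model of such a system, the M/G/$k$ queue. Its difficulty comes from a tradeoff that a single server never faces. Serving short jobs first reduces the number of jobs quickly. It also leaves a few long jobs for last, and these cannot keep all servers busy. The capacity lost in this way delays future arrivals. A good policy must weigh the two effects against each other, and the right choice depends on the whole state of the queue.

Section~\ref{subsec:model} defines the model, and Section~\ref{subsec:known} surveys what is known about it. Our result and the ideas behind it appear in Section~\ref{subsec:contrib}, followed by further related work in Section~\ref{subsec:related}.

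\subsection{Model description}\label{subsec:model}

\paragraph{Input parameters.} There are $k\ge2$ servers of unit speed, and jobs arrive as a Poisson process of rate $\lambda>0$. Jobs are described by a finite set $V$ of \emph{stages}, where stage $v$ requires $d_v>0$ units of service. A new job draws its first stage from a given distribution. Upon finishing stage $v$, it moves to stage $v'$ with probability $Q_{vv'}$ and departs with the remaining probability. Departure is reachable from every stage, and all draws are independent. We write $S$ for the total size of a job, $R=\lambda\E[S]$ for the offered load, and $\rho=R/k$, assuming that $\rho<1$. All data are rational, and $|\inst|$ is the binary length of the instance.

The \emph{state} of a job is $x=(v,y)$, where $v$ is its stage and $y\in(0,d_v]$ is the service left in that stage. The scheduler sees current states but not future stages. This covers the usual information structures:
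\begin{itemize}
\item \emph{Known sizes:} there is one stage for each possible size.
\item \emph{Unknown sizes:} for support $s_1<s_2<\cdots$, the stages form a path with durations $s_1,s_2-s_1,\ldots$, and the departure probabilities are the hazard rates.
\item \emph{Size estimates:} there is one such path for each value of the estimate.
\end{itemize}

\paragraph{Scheduling policies.} The queue starts empty. At each time, a policy gives every job $j$ a service rate $u_j\in[0,1]$, subject to $\sum_ju_j\le k$. Thus, preemption and sharing of servers are free. The rates may depend on the entire observed history and on private randomness.

\paragraph{Objective.} Let $N(t)$ be the number of jobs present at time $t$. We define
\[
\cost(\pi)=\limsup_{t\to\infty}\frac1t\,\E\int_0^tN(s)\,ds
\qquad\text{and}\qquad \opt=\inf_\pi\cost(\pi).
\]
By Little's law, the steady-state mean response time is $\cost(\pi)/\lambda$, so the two objectives have the same approximation ratios.

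\subsection{Known results and open questions}\label{subsec:known}

\paragraph{A single server.} With known sizes, it is optimal to serve the job of shortest remaining processing time (SRPT), as shown by \citet{Schrage68}. With partial information, the Gittins policy is optimal \citep{GGW11,SH21}.

\paragraph{Heavy traffic.} \citet{GSH18} proved that the $k$-server version of SRPT is asymptotically optimal as $\rho\to1$, under a tail condition on $S$. \citet{SGH20} did the same for the Gittins policy. Their comparison is with one server of speed $k$, and the gap in the mean number of jobs is $O(k\log\frac1{1-\rho})$; see also \citet{HS24}. The optimum is $\Omega(\log\frac1{1-\rho})$ \citep{WHO05}, so these bounds give an $O(k)$-approximation that holds for all loads and distributions.

\paragraph{Moderate load.} Much less is known away from the limit. \citet{GH25} showed that SRPT is never exactly optimal when $k\ge2$, by occasionally serving a long job ahead of a short one. \citet{WG25} derived improved lower bounds on $\opt$. Neither result closes the gap, and the optimal policy is still described as wide open \citep{LHB26}.

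\paragraph{Research questions.} We address two questions:
\begin{itemize}
\item \emph{Approximability.} Can a policy within factor $1+\eps$ of optimal be computed in polynomial time, even for two servers and known sizes?
\item \emph{Uniformity.} Must near-optimal policies optimize over more and more jobs at once as sizes become more variable, or as the load approaches capacity?
\end{itemize}

\subsection{Contributions and techniques}\label{subsec:contrib}

We answer the first question positively for every fixed $k$, by showing that the answer to the second is negative.

\begin{theorem}\label{thm:main}
There are a computable function $f$ and a deterministic algorithm that, given an instance and $\eps\in(0,1)$, computes a policy $\pi$ with $\cost(\pi)\le(1+\eps)\cdot\opt$ in time
\[
|\inst|^{\,f\left(\eps,\ \min\{k,\ 1/(1-\rho)\}\right)}.
\]
\end{theorem}

In particular, for fixed $k$ this is a polynomial-time approximation scheme over all stable loads. For loads bounded away from $1$, it is one even when $k$ is part of the input. The policy is randomized, in that it uses coin flips and exponential clocks, and each of its decisions takes time within the same bound. The function $f$ is very large, and we make no claim of practicality.

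\paragraph{Main technical ideas.} The proof has three ingredients.
\begin{enumerate}
\item \emph{Few jobs.} We control a queue with room for $K$ jobs. When an arrival is refused, we freeze that queue and run one busy period of processor sharing. Since processor sharing is insensitive to the size distribution, the price of freezing depends only on $k$ and $\rho$. So does the required $K$, given $\eps$.
\item \emph{Few job states.} Freezing also keeps the queue aligned with a simulated copy whose stages consist of exponential phases. The copy is a finite Markov decision process of polynomial size.
\item \emph{Uniform heavy traffic.} As $\rho\to1$, the required $K$ is unbounded. For this regime we design an explicit policy of cost $(1+\eps)\opt+\Gamma$, where $\Gamma$ depends only on $k$ and $\eps$. It keeps all but half a server busy with short work and concentrates that half on the most promising long job. Long jobs then see what is almost a single server.
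\end{enumerate}

\subsection{Related work}\label{subsec:related}

\paragraph{Multiserver scheduling.} Our heavy-traffic analysis uses the optimal stopping view of the Gittins rank, the identity known as WINE, and the work decomposition law. These are due to \citet{SGH20} and \citet{SH21}. Lemma~\ref{lem:balance} is a finite-horizon form of their identities, which we prove for completeness. Heavy-traffic optimality has since been extended to more general service constraints \citep{XSRG26}. With adversarial arrivals, no online algorithm has a constant competitive ratio \citep{LR07}, while the offline problem with fixed $k$ has a quasi-polynomial approximation scheme \citep{Bansal05}.

\paragraph{Approximating stochastic control problems.} Finite truncations of controlled queues are known to converge under broad conditions \citep{Sennott99}. Convergence alone does not give an efficient algorithm, since the state space is exponential in the truncation level. The use of exponential phases goes back to Erlang. Transferring a policy between two nearby processes through a simulated copy that is repeatedly realigned, and then optimizing over count vectors, is a technique used by \citet{Segev22} for a finite population of impatient customers. Approximation schemes with steady-state objectives were obtained for matching queues by \citet{AAS25}.

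\section{Technical Overview}\label{sec:overview}

Section~\ref{subsec:prelim} collects facts about processor sharing and two lower bounds. Sections~\ref{subsec:gate} and~\ref{subsec:phases} reduce the queue to a finite one. Section~\ref{subsec:heavy} states the heavy-traffic guarantee, and Sections~\ref{subsec:conseq} and~\ref{subsec:finite} assemble the algorithm. Throughout, an $O(1)$ term in a statement about time $t$ may depend on anything except $t$.

\subsection{Preliminary step: Processor sharing and lower bounds}\label{subsec:prelim}

For $\kappa\ge1$, \emph{$\kappa$-sharing} is the discipline that serves each of the $n$ jobs present at rate $\min\{1,\kappa/n\}$. We use its classical insensitivity property; see \citet{Cohen79}, \citet[Section~3.3]{Kelly79}, and \citet{Zachary07}.

\begin{fact}\label{fact:ps}
Consider $\kappa$-sharing with Poisson arrivals, i.i.d.\ sizes, and offered load $A\in(0,\kappa)$. Its busy periods have finite mean. The stationary probability of $n$ jobs is proportional to $A^n/\prod_{i=1}^n\min\{i,\kappa\}$. If $\bar n$ is the mean of this distribution, a job of size $s$ has stationary mean sojourn time $s\bar n/A$.
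\end{fact}

The discipline is also \emph{monotone}. Since the rate per job is non-increasing in $n$, deleting some jobs never delays the others. In particular, the queue that starts empty is dominated by the stationary one.

For $\kappa=k$ and $A=R$, the distribution above is that of the M/M/$k$ queue. Its mean $\bar n_k$ and its probability $p_0$ of being empty satisfy
\begin{equation}\label{eq:mmk}
\bar n_k\le R+\frac{\rho}{1-\rho}\le\frac{k}{1-\rho}
\qquad\text{and}\qquad \frac1{p_0}\le\frac{e^k}{1-\rho}.
\end{equation}
The following bounds are standard; Appendix~\ref{app:lower} proves them for our class of policies.

\begin{lemma}\label{lem:lower}
$\opt\ge R$ and $\opt\ge\frac12\ln\frac1{1-\rho}$.
\end{lemma}

\paragraph{Intermediate summary.} If $k(1-\rho)\ge1/\eps$, then $k$-sharing costs at most $(1+\eps)R\le(1+\eps)\opt$. Otherwise, $k\le\frac1\eps\min\{k,\frac1{1-\rho}\}$. It therefore suffices to obtain a running time whose exponent depends only on $k$ and $\eps$.

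\subsection{Step 1: Bounding the number of jobs}\label{subsec:gate}

\paragraph{The gated queue.} Let
\[
B=\left\lceil\frac{2k\cdot3^k}{(1-\rho)^2}\right\rceil .
\]
In the \emph{$K$-gated queue}, the policy also controls a gate. Jobs arrive at rate $\lambda$ while the gate is open, and none arrive while it is closed. The gate may be closed at any time, and must be closed when $K$ jobs are present. Cost accrues at rate
\[
N(t)+BK\cdot\one\{\text{the gate is closed}\}.
\]
For any of our queues, $\cost_t(\pi)$ denotes the expected cost accrued during $[0,t]$. The next lemma, proved in Appendix~\ref{app:gate}, transfers policies in both directions.

\begin{lemma}\label{lem:gate}
Let $K\ge1$.
\begin{enumerate}
\item For every policy $\pi$ of the original queue, there is a policy $\pi'$ of the $K$-gated queue with
$\cost_t(\pi')\le\E_\pi\int_0^t(N+BK\cdot\one\{N\ge K\})\,ds$ for all $t$.
\item Every policy $\pi'$ of the $K$-gated queue can be explicitly converted into a policy $\pi$ of the original queue with $\cost_t(\pi)\le\cost_t(\pi')$ for all $t$. Moreover, $\sup_t\E_\pi[N(t)^2]<\infty$.
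\end{enumerate}
\end{lemma}

\subsection{Step 2: Rounding stage durations}\label{subsec:phases}

\paragraph{The phased queue.} Stage durations may differ by exponential factors, so a common time grid would be too fine. Instead, we split each stage $v$ into
\[
\Phi=\left\lceil\frac{(B+1)K}{\eps}\right\rceil^2
\]
observable phases. Their service requirements are independent exponentials of mean $d_v/\Phi$. Applying this change to the $K$-gated queue gives the \emph{$K$-phased queue}.

The two versions of a stage now end at slightly different times. To keep these errors from accumulating, we close the gate and repair each one as it occurs. The details are in Appendix~\ref{app:phases}.

\begin{lemma}\label{lem:phases}
Every policy $\pi$ of the $K$-gated or the $K$-phased queue can be explicitly converted into a policy $\pi'$ of the other queue, with $\cost_t(\pi')\le(1+\eps)\cost_t(\pi)+O(1)$.
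\end{lemma}

\subsection{A uniform heavy-traffic bound}\label{subsec:heavy}

Steps~1 and~2 are efficient only when $B$ is bounded, that is, when $\rho$ is bounded away from $1$. Existing heavy-traffic theorems do not cover the remaining instances. They fix the size distribution before letting $\rho\to1$, and their additive gap exceeds the lower bound of Lemma~\ref{lem:lower}. We need a load threshold that works for all distributions at once. Section~\ref{sec:heavy} provides it.

\begin{theorem}\label{thm:heavy}
For every $\eps\in(0,1)$, one can compute in polynomial time a policy $\pi$ with
\[
\cost(\pi)\le(1+\eps)\cdot\opt+\Gamma ,
\]
where $\Gamma=(2k/\eps)^{O(k)}$ is an explicit number depending only on $k$ and $\eps$.
\end{theorem}

\subsection{Algorithmic consequences}\label{subsec:conseq}

Solving the phased queue leads to the following guarantee, which is valid at every load.

\begin{theorem}\label{thm:finite}
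For every $\eps\in(0,1)$, one can compute in time $|\inst|^{2^{O(B/\eps)}}$ a policy $\pi$ with $\cost(\pi)\le(1+\eps)^3\cdot\opt$ and $\sup_t\E_\pi[N(t)^2]<\infty$.
\end{theorem}

Theorem~\ref{thm:main} now follows by considering two cases. If $1-\rho\le3^{-\lceil2\Gamma/\eps\rceil}$, then $\Gamma\le\eps\cdot\opt$ by Lemma~\ref{lem:lower}, and the policy of Theorem~\ref{thm:heavy} costs at most $(1+2\eps)\opt$. Otherwise, $B$ is bounded by a function of $k$ and $\eps$, and we apply Theorem~\ref{thm:finite}. Running this procedure with $\eps/7$ in place of $\eps$ gives the stated ratio.

\subsection{Proof of Theorem~\ref{thm:finite}}\label{subsec:finite}

\paragraph{State description.} A state $\omega$ of the $K$-phased queue records the number of jobs in each phase of each stage. There are at most $(|V|\Phi+1)^K$ states, and we keep those reachable from the empty one. The queue can always be emptied, so these states can all be reached from each other. An action $\alpha$ specifies the gate and a set of at most $k$ jobs to serve. Let $c(\omega,\alpha)$ be its cost rate and $q(\omega,\alpha,\omega')$ its transition rates.

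\paragraph{The linear program.} Let $g_K$ be the optimal value of the standard program
\[
\max\ g\quad\text{subject to}\quad
g\le c(\omega,\alpha)+\sum_{\omega'}q(\omega,\alpha,\omega')\,(h(\omega')-h(\omega))\quad\text{for all }\omega,\alpha .
\]
Fractional service rates are convex combinations of actions, so they satisfy the same inequalities. By Dynkin's formula, every policy of the phased queue has $\cost_t\ge g_Kt-O(1)$.

An optimal dual solution is a probability distribution on pairs $(\omega,\alpha)$ that satisfies flow balance. Let $\Omega_0$ be the set of states of positive mass, and use an action of positive mass in each of them. By flow balance, these actions never leave $\Omega_0$. By complementary slackness, their constraints are tight. In every other state, use an action that moves with positive rate along a shortest path to $\Omega_0$. This policy reaches $\Omega_0$ in finite expected time, so it has $\cost_t\le g_Kt+O(1)$.

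\paragraph{Choosing the buffer size.} Let $J=\lceil2B/\eps\rceil$. We solve the program for every $K\in\{1,2,4,\ldots,2^{J-1}\}$. For any policy $\pi$ of the original queue, Lemmas~\ref{lem:gate}(1) and~\ref{lem:phases} give
\[
g_Kt\le(1+\eps)\,\E_\pi\int_0^t\left(N+BK\cdot\one\{N\ge K\}\right)ds+O(1).
\]
We sum over $K$ and use $\sum_KK\cdot\one\{N\ge K\}\le2N$. Letting $t\to\infty$ yields $\sum_Kg_K\le(1+\eps)(J+2B)\cost(\pi)$. Hence, $\min_Kg_K\le(1+\eps)^2\opt$.

We take the policy of the best $K$ and convert it by Lemmas~\ref{lem:phases} and~\ref{lem:gate}(2). The result costs at most $(1+\eps)^3\opt$ and has bounded second moments.

\paragraph{Running time.} Both $K$ and $\Phi$ are $2^{O(B/\eps)}$, and each state has at most $2^{K+1}$ actions. Every program therefore has bit size $|\inst|^{2^{O(B/\eps)}}$. \qed

\section{Near-Optimality in Heavy Traffic}\label{sec:heavy}

This section proves Theorem~\ref{thm:heavy}. If $R\le k-\frac12$, then $k$-sharing costs at most $3k$ by~\eqref{eq:mmk}, which will be less than $\Gamma$. We therefore assume that $R>k-\frac12$.

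\subsection{Proof outline}

We first write the cost of an arbitrary policy as a lower bound $L$ plus an \emph{excess}. A job incurs excess whenever capacity is idle or is given to a job of worse Gittins rank. We then design a policy in which the capacity that passes a long job is usually an $O(\eta)$-fraction of what that job receives, for a small parameter $\eta$. The exceptions occur when short work runs out, or when the job has only recently arrived. We charge them to the service that the job receives over much longer periods.

\subsection{Preliminary definitions and notation}\label{subsec:defs}

\paragraph{Ranks.} Fix $r>0$. Suppose we serve a single job in state $x$ at unit cost per unit of service, and may give up at any time by paying $r$. Let $\gamma(x,r)$ be the least expected total cost. Since nothing is learned within a stage,
\[
\gamma((v,y),r)=\min\{r,\ y+m_v(r)\},\qquad\text{where}\qquad m_v(r)=\sum_{v'}Q_{vv'}\,\gamma((v',d_{v'}),r).
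\]
The function $m_v$ is a minimum of finitely many affine functions. It is bounded, and $0\le m_v(r)\le r$. Hence, the equation $y=r-m_v(r)$ has a unique solution $r$, which is the Gittins rank, $\rank(x)$. Within a stage, the rank is continuous and piecewise linear, and it strictly decreases with service. It is optimal to continue exactly while the rank is at most $r$.

Let $\ent=\{\rank(v,d_v):v\in V\}$ be the set of \emph{entry ranks}. The sets of stages in which it is optimal to continue are nested in $r$. They can be found one at a time by solving linear systems, so $\ent$ and all the functions $m_v$ are computable in polynomial time.

\paragraph{Relevant work.} Let $\ell_r$ be the random amount of service until a job departs or has rank above $r$. Let $w_r(x)$ be its mean from state $x$. It is non-decreasing in $r$, and $w_r(x)\le\gamma(x,r)\le r$. Wherever $\gamma(x,\cdot)$ is differentiable, its derivative is the probability of giving up, so $w_r(x)=\gamma(x,r)-r\,\partial_r\gamma(x,r)$. Integrating gives
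\begin{equation}\label{eq:wine}
\int_0^z\frac{w_r(x)}{r^2}\,dr=1-\frac{\gamma(x,z)}z\le1-\frac{w_z(x)}z
\qquad\text{and}\qquad\int_0^\infty\frac{w_r(x)}{r^2}\,dr=1 .
\end{equation}
We write $\ell^0_r$ for the value of $\ell_r$ at a job's arrival, and set
\[
R_r=\lambda\E[\ell_r^0]\qquad\text{and}\qquad a(r)=\frac1{k-R_r}.
\]
Both are non-decreasing right-continuous step functions with jumps in $\ent$, and $a(r)\le a_\infty=1/(k-R)$.

\paragraph{The benchmark.} For a function $\phi\ge0$ and $z\in(0,\infty]$, define
\[
\pair{\phi}{z}=\int_0^z\frac{a(r)\phi(r)}{r^2}\,dr+\frac{a(z)\phi(z)}z ,
\]
omitting the last term when $z=\infty$. If $\phi$ is non-decreasing, then $\pair\phi z\le\pair\phi\infty$. Let $w(x)$ denote the function $r\mapsto w_r(x)$, and let $G(x)=\pair{w(x)}\infty\le a_\infty$.

Let $x(\sigma)$ be the state of a job after $\sigma$ units of service. An \emph{$r$-run} is a maximal interval of values $\sigma$ on which the rank is at most $r$. Our benchmark is
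\begin{equation}\label{eq:L}
L=\lambda\,\E\int_0^SG(x(\sigma))\,d\sigma=\int_0^\infty\frac{a(r)}{r^2}\cdot\lambda\,\E\Bigg[\sum_{r\text{-runs }I}\frac{|I|^2}2\Bigg]dr .
\end{equation}

\subsection{An identity for the excess cost}

Let $x_j$ and $z_j$ be the current state and rank of job $j$. The \emph{key} of a job is the pair of its rank and its arrival time. We write $i\prec j$ when $i$ has the lexicographically smaller key. Idle capacity is treated as the service rate of a dummy job of rank $\infty$, which comes last. In sums over $i\prec j$, only $j$ may be the dummy. Define
\[
X=\sum_{i\prec j}u_j\,\pair{w(x_i)}{z_j}
\qquad\text{and}\qquad
H=\int_0^\infty\frac{a(r)}{r^2}\sum_{\{i,j\}}w_r(x_i)\,w_r(x_j)\,dr ,
\]
where the last sum is over unordered pairs of distinct real jobs. We call $X$ the \emph{excess}. Let $M$ be the total expected remaining size of the jobs present. The next lemma is proved in Appendix~\ref{app:balance}.

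\begin{lemma}\label{lem:balance}
For every policy and every $t$,
\begin{equation}\label{eq:balance}
\E\int_0^tN\,ds+\E[H(t)]=\E\int_0^t\sum_iu_iG(x_i)\,ds+\E\int_0^tX\,ds .
\end{equation}
Moreover, for every $r_0>0$, with the dummy job included in the sum,
\begin{equation}\label{eq:linear}
\E\int_0^t\sum_ju_j\,\pair{\one_{[r_0,\infty)}}{z_j}\,ds\le\frac{t+a_\infty\E[M(t)]}{r_0}.
\end{equation}
\end{lemma}

Serving all jobs that arrive by time $t$ to completion would make the first term on the right of~\eqref{eq:balance} equal to $Lt$. Therefore,
\begin{equation}\label{eq:flux}
Lt-a_\infty\E[M(t)]\le\E\int_0^t\sum_iu_iG(x_i)\,ds\le Lt .
\end{equation}

\begin{lemma}\label{lem:L}
$\opt\ge L$.
\end{lemma}
\begin{proof}
Let $s_{\max}$ be the largest expected remaining size of any job state. Then $M\le s_{\max}N$, and $H\le a_\infty s_{\max}N^2$ by~\eqref{eq:wine}. Since $X\ge0$, equations~\eqref{eq:balance} and~\eqref{eq:flux} show that $\cost(\pi)\ge L$ whenever $\sup_t\E_\pi[N(t)^2]<\infty$. By Theorem~\ref{thm:finite}, such policies have costs arbitrarily close to $\opt$.
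\end{proof}

\subsection{Designing the policy}\label{subsec:policy}

\paragraph{Parameters.} Let $\eta=\eps/231$. Let $b_1>\cdots>b_k$ be the geometric sequence with ratio $\eta$ and sum $\frac12$. Set
\[
\beta=b_k,\qquad\delta=\frac{\eta\beta}{22k},\qquad\tau=\frac{2k}{\delta^2},\qquad\kappa=k-\frac12,\qquad A=\kappa-\delta .
\]
These numbers depend only on $k$ and $\eps$. The instance determines the time scale, through
\[
r_0=\min\{r:R_r\ge A\}\in\ent\qquad\text{and}\qquad T=\tau r_0 .
\]

\paragraph{Routing.} Until it departs, each job passes through three areas in order.
\begin{enumerate}
\item \emph{The express lane.} A new job is independently marked with probability $p$. A marked job stays in the lane while its rank is at most $r_0$, and an unmarked job stays while its rank is below $r_0$. Let $Y\ge0$ be the service a job receives there. As $p$ goes from $0$ to $1$, the load $\lambda\E[Y]$ grows linearly from below $A$ to $R_{r_0}$. We choose $p$ so that $\lambda\E[Y]=A$.
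\item \emph{The waiting room.} A job that leaves the lane unfinished, possibly upon arrival, is called a \emph{transfer}. It waits without service until the next ring of an independent Poisson clock of rate $1/T$.
\item \emph{The pool.} At each ring, all waiting jobs join the pool, where they stay until they depart.
\end{enumerate}
Jobs in the first two areas are \emph{pending}. The first $k$ pool jobs in the order $\prec$, or all of them if there are fewer, are the \emph{leaders}.

\paragraph{Service action.} The express lane uses $\kappa$-sharing. Let $n=n(t)$ be the number of jobs in it.
\begin{itemize}
\item If $n\ge k$, the lane uses capacity $\kappa$, and the leader in position $l$ is served at rate $b_l$.
\item If $n<k$, the lane uses capacity $n$, and each leader is served at rate $(k-n)/k$.
\end{itemize}
No other job is served. Among leaders of equal rank, larger rates go to those whose rank falls faster per unit of service. Such ties then break at once, so the first rule holds at almost all times when $n\ge k$.

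Every leader has rate at least $\beta$. Capacity is idle only when the pool has fewer than $k$ jobs.

\subsection{Properties of the construction}\label{subsec:props}

A job in the lane has expected remaining lane service at most $w_{r_0}(x)\le r_0$. Hence, $\E[(Y-\sigma)^+]\le r_0\Pr[Y>\sigma]$ for all $\sigma\ge0$. Integrating gives $\E[Y^2]\le2r_0\E[Y]$ and $\E[Y^3]\le3r_0\E[Y^2]$.

A transfer has rank at least $r_0$, so its expected remaining size is at least $\gamma(x,r_0)=r_0$. Writing $\lambda'$ for the arrival rate of jobs that become transfers, we obtain
\begin{equation}\label{eq:moments}
\lambda\E[Y^3]\le6kr_0^2\qquad\text{and}\qquad\lambda'\le\frac{R-A}{r_0}\le\frac1{r_0}.
\end{equation}

The lane is unaffected by the rest of the system. Appendix~\ref{app:lane} derives the following bounds from Fact~\ref{fact:ps}.

\begin{lemma}\label{lem:lane}
The policy has the following properties.
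\begin{enumerate}
\item The number $P(t)$ of pending jobs satisfies $\E[P(t)^2]\le15\tau^2$ for all $t$.
\item Given its arrival time, mark, and sequence of stages, a job is pending for expected time at most $\tau Y+T$.
\item Between a stopping time and the next ring, the expected time with $n<k$ is at most $4\delta T$. This holds conditionally on the past and on the future stages of all jobs that have already arrived.
\end{enumerate}
\end{lemma}

The purpose of the waiting room is that leaders cannot be displaced by new jobs between rings. Let $z^*(t)$ be the rank of the $(k+1)$-st pool job, or $\infty$ if there is none.

\begin{lemma}\label{lem:pool}
At all times, $z^*(t)\ge r_0$. Moreover, a job that is a leader at time $s$ remains a leader until the clock rings, the job departs, or it starts a stage of entry rank at least $z^*(s)$.
\end{lemma}
\begin{proof}
We claim that the $(k+1)$-st smallest key in the pool does not decrease between rings. While no stage ends, the keys of the leaders decrease and the other keys are fixed. When stages end, only the keys of leaders change, so at most $k$ keys lie below the old $(k+1)$-st key. This proves the claim.

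The second assertion follows, because the key of the job in question stays below the $(k+1)$-st key of time $s$. For the first assertion, it remains to consider rings. Just before a ring, at most $k$ pool jobs have rank below $r_0$, and the entering jobs have rank at least $r_0$.
\end{proof}

Finally, let $\psi(z)=\pair{\one_{[r_0,\infty)}}z$. We will need to compare its largest value with $L$.

\begin{lemma}\label{lem:psi}
$r_0\,\psi(\infty)\le32L+4$.
\end{lemma}
\begin{proof}
For $r\ge r_0$, we have $\ell_r^0\ge Y$, with equality unless the job is a transfer. If $a(r)\ge4$, then $\lambda\E[\ell_r^0-Y]=R_r-A\ge\frac14$. By the Cauchy--Schwarz inequality and~\eqref{eq:moments},
\[
\lambda\E[(\ell_r^0)^2]\ge\frac1{16\lambda'}\ge\frac{r_0}{16}.
\]
Keeping only the initial run in~\eqref{eq:L}, we get
$L\ge\frac{r_0}{32}\int_{r_0}^\infty\frac{a(r)-4}{r^2}\,dr=\frac{r_0\psi(\infty)}{32}-\frac18$.
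\end{proof}

\subsection{Concluding Theorem~\ref{thm:heavy}}\label{subsec:conclude}

\paragraph{The jobs that incur excess.} Ranks strictly decrease with service within a stage. Thus, at almost all times, no job in service has its rank in $\ent$, and we ignore all other times. In particular, jobs in the lane have rank below $r_0$.

Suppose $i$ is a pool job that is not a leader. Then no capacity is idle, and no later pool job is served. Since $z_i\ge z^*\ge r_0$, all jobs in the lane precede $i$. Hence, only pending jobs and leaders contribute to $X$ in the role of $i$. There are at most $P+k$ of them.

\paragraph{Splitting the relevant work.} Set
\[
\zeta=\frac{\eta}{k^2\tau},\qquad\Delta=\frac{r_0}{\zeta^3}\ge T,\qquad\Theta=\frac{15k\tau^2}{\zeta^3\eta}.
\]
For every state $x$,
\[
w_r(x)\le\underbrace{w_r(x)\cdot\one\{r<r_0\}}_{\low}+\underbrace{\Delta\cdot\one\{r\ge r_0\}}_{\near}+\underbrace{\E_x[(\ell_r-\Delta)^+]\cdot\one\{r\ge r_0\}}_{\far}.
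\]
We substitute this bound into the terms of pending jobs and leaders. This gives
\[
X\le X^\low+X^\near+X^\far_{\mathrm{pend}}+X^\far_{\mathrm{lead}},
\]
where the far part is split according to the status of $i$. The next three claims bound these terms.

\begin{claim}\label{clm:near}
We have $\E[X^\low]\le2k(k+4\tau)$ at all times, and
\[
\E\int_0^tX^\near ds\le\zeta^{-3}(\Theta+k)\left(t+a_\infty\E[M(t)]\right)+\eta(32L+4)\,t .
\]
\end{claim}
\begin{proof}
For $r<r_0$, we have $R_r<A$ and hence $a(r)\le2$. By~\eqref{eq:wine}, the low part $\phi$ of any job satisfies $\pair\phi z\le2$ for all $z$. The rates sum to $k$, so $X^\low\le2k(P+k)$. Lemma~\ref{lem:lane}(1) gives $\E[P]\le4\tau$.

For the near part,
\[
X^\near\le\Delta(\Theta+k)\sum_ju_j\psi(z_j)+\Delta k\,\psi(\infty)\,(P-\Theta)^+ .
\]
We bound the first term by~\eqref{eq:linear}. Since $\E[(P-\Theta)^+]\le15\tau^2/\Theta$, the second has mean at most $\eta r_0\psi(\infty)$, and Lemma~\ref{lem:psi} applies.
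\end{proof}

The policy does not see future stages. When taking expectations of the far part, we may therefore replace $\E_x[(\ell_r-\Delta)^+]$ by its realized value $(\ell_r-\Delta)^+$.

\begin{claim}\label{clm:pend}
$\E\int_0^tX^\far_{\mathrm{pend}}\,ds\le\eta(196L+24)\,t$.
\end{claim}
\begin{proof}
While a job is pending, $\ell_r\le\ell_r^0$ for all $r\ge r_0$. The far part is non-decreasing in $r$, so we may replace each $z_j$ by $\infty$. By Lemma~\ref{lem:lane}(2), the left side of the claim is at most
\[
t\cdot k\int_{r_0}^\infty\frac{a(r)}{r^2}\cdot\lambda\,\E\left[\tau(Y+r_0)(\ell_r^0-\Delta)^+\right]dr .
\]
For any $\ell\ge0$, we have $r_0(\ell-\Delta)^+\le r_0\ell^2/\Delta\le\zeta\ell^2$. We also have
\[
Y(\ell-\Delta)^+\le\frac{Y\ell^{4/3}}{\Delta^{1/3}}=\zeta\left(\frac{Y^3}{r_0}\right)^{1/3}(\ell^2)^{2/3}\le\zeta\left(\frac{Y^3}{r_0}+\ell^2\right).
\]
By~\eqref{eq:moments} and~\eqref{eq:L}, the bound is thus at most $t\cdot k\tau\zeta\,(6kr_0\psi(\infty)+4L)$. The claim follows from Lemma~\ref{lem:psi} and $k^2\tau\zeta=\eta$.
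\end{proof}

\begin{claim}\label{clm:lead}
$\E\int_0^tX^\far_{\mathrm{lead}}\,ds\le3\eta L\,t$.
\end{claim}
\begin{proof}
Jobs $j$ in the lane contribute nothing here, since $z_j<r_0$. We consider two kinds of times.

\paragraph{Case 1: $n\ge k$.} Let $i$ be the leader in position $l$. The later leaders and the dummy job have total rate $\sum_{l'>l}b_{l'}\le2\eta b_l=2\eta u_i$. Job $i$ therefore contributes at most $2\eta u_iG(x_i)$. By~\eqref{eq:flux}, these times account for at most $2\eta Lt$.

\paragraph{Case 2: $n<k$.} Fix a job $i$, and condition on its sequence of stages. Let $S_i$ be its size and $\sigma_i$ the service it has received so far. For $\sigma_i\le\xi<S_i$, let $Z(\sigma_i,\xi)$ be its largest rank over the service interval $[\sigma_i,\xi]$. Then
\[
(\ell_r-\Delta)^+=\int_0^{S_i}\one\{\xi\ge\sigma_i+\Delta\ \text{and}\ Z(\sigma_i,\xi)\le r\}\,d\xi .
\]
In addition, $\pair{\one_{[Z,\infty)}}z\le\one\{Z\le z\}\int_Z^\infty\frac{a(r)}{r^2}\,dr$ for all $Z$ and $z$.

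Say that $i$ is \emph{$\xi$-safe} if it is a leader and every stage it starts in $(\sigma_i,\xi]$ has entry rank below the current value of $z^*$. Suppose that $i$ is a leader and that some $j\succ i$ has $u_j>0$ and $Z(\sigma_i,\xi)\le z_j$. Then $i$ is $\xi$-safe. Indeed, if $j$ is the dummy job, then $z^*=\infty$. Otherwise, $z_j\le z^*$ and $z_j\notin\ent$, so the entry ranks in question are strictly below $z^*$.

Consequently, the total contribution of $i$ in this case is at most
\begin{equation}\label{eq:charge}
k\int_0^\infty\frac{a(r)}{r^2}\sum_{r\text{-runs }I}\ \int_ID(I,\xi)\,d\xi\,dr .
\end{equation}
Here, with $\sigma_0$ denoting the left endpoint of $I$, the variable $D(I,\xi)$ is the total time during which $n<k$, job $i$ is $\xi$-safe, and $\sigma_0\le\sigma_i\le\xi-\Delta$.

To bound its mean, we may assume that $\xi-\sigma_0\ge\Delta\ge T$. We cover the times counted in $D(I,\xi)$ by \emph{rounds}. A round begins when no round is in progress, $i$ is $\xi$-safe, and $\sigma_0\le\sigma_i<\xi$. It ends at the next ring. Given the past, a round has two properties:
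\begin{itemize}
\item It adds at most $4\delta T$ to $D(I,\xi)$ in expectation, by Lemma~\ref{lem:lane}(3).
\item With probability $1/e$, it is \emph{long}, meaning that it lasts at least $T$.
\end{itemize}
By Lemma~\ref{lem:pool}, job $i$ remains a leader until the round ends or $\sigma_i$ reaches $\xi$. Each long round, except possibly the last, thus increases $\sigma_i$ by at least $\beta T$. The number of long rounds is at most $1+\frac{\xi-\sigma_0}{\beta T}\le\frac{2(\xi-\sigma_0)}{\beta T}$. The expected number of rounds is $e$ times the expected number of long ones. Hence,
\[
\E[D(I,\xi)]\le4\delta T\cdot\frac{2e(\xi-\sigma_0)}{\beta T}\le\frac\eta k\,(\xi-\sigma_0).
\]
Integrating over $\xi\in I$ gives $\frac\eta k\cdot\frac{|I|^2}2$. We substitute this into~\eqref{eq:charge} and sum over the jobs that arrive by time $t$. By~\eqref{eq:L}, the result is at most $\eta Lt$.
\end{proof}

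\paragraph{Putting the bounds together.} Define
\[
\Gamma=2k(k+4\tau)+\zeta^{-3}(\Theta+k)+28 .
\]
Since $\beta\ge\eta^{k-1}/4$, we have $\Gamma=(2k/\eps)^{O(k)}$. Combining~\eqref{eq:balance} and~\eqref{eq:flux} with Claims~\ref{clm:near}--\ref{clm:lead} gives
\[
\E\int_0^tN\,ds\le\left((1+231\eta)L+\Gamma\right)t+\E\left[\Gamma a_\infty M(t)-H(t)\right].
\]
For $r\ge r_{\max}=\max\ent$, the quantity $w_r(x)$ is the expected remaining size. Therefore,
\[
H\ge\frac{a_\infty}{2r_{\max}}\left(M^2-s_{\max}M\right),
\]
and $\Gamma a_\infty M-H$ is bounded above by a constant. Dividing by $t$ and applying Lemma~\ref{lem:L}, we conclude that $\cost(\pi)\le(1+\eps)L+\Gamma\le(1+\eps)\opt+\Gamma$. \qed

\section{Concluding Remarks}

\paragraph{Running time.} The exponent in Theorem~\ref{thm:main} is doubly exponential in $(2k/\eps)^{O(k)}$. It would be valuable to reduce it, or to obtain a running time of the form $f(k,\eps)\cdot|\inst|^{O(1)}$. Our result also does not give a polynomial bound when $k$ grows while the spare capacity $k(1-\rho)$ stays bounded.

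\paragraph{Other objectives.} With job-dependent holding costs, a good policy may keep a very large backlog of cheap jobs. The truncation of Section~\ref{subsec:gate} then no longer applies. Whether weighted response time admits an approximation scheme at every load remains open.

\appendix
\section{Additional Proofs}

\subsection{Proof of Lemma~\ref{lem:lower}}\label{app:lower}

A job stays for at least its size. Hence, $N(t)$ is at least the number of jobs in the corresponding M/G/$\infty$ queue, whose mean tends to $R$.

For the second bound, let $U_r(t)$ be the remaining work of the jobs whose total size is at most $r$, and let $A_r=\lambda\E[S\cdot\one\{S\le r\}]$. The integral $\int_0^\infty U_r(t)\,r^{-2}\,dr$ is the sum of the unfinished fractions of all jobs, so it is at most $N(t)$. Under any policy, $U_r(t)$ is at least the workload of a single server of speed $k$ that is fed only by these jobs. By the Pollaczek--Khinchine formula and monotone convergence,
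\[
\opt\ge\int_0^\infty\frac{\lambda\E[S^2\cdot\one\{S\le r\}]}{2r^2(k-A_r)}\,dr
\ge\frac\lambda2\,\E\left[\frac S{k-A_S}\right]
\ge\frac12\int_0^R\frac{dz}{k-z}=\frac12\ln\frac1{1-\rho}.
\]

\subsection{Proof of Lemma~\ref{lem:gate}}\label{app:gate}

\paragraph{From the original queue to the gated one.} We run $\pi$ on a simulated queue, and keep the gate open exactly when that queue has fewer than $K$ jobs. While the gate is open, real arrivals enter the simulation. While it is closed, we privately generate fictitious jobs at rate $\lambda$. Real jobs receive their simulated rates.

The simulation has the law of the original queue under $\pi$, and the real jobs form a subset of its jobs. The gate is therefore closed whenever $K$ real jobs are present, and the cost bound follows.

\paragraph{From the gated queue to the original one.} We run $\pi'$ on a clock that can be stopped. When a job arrives while the gate is closed, we stop the clock and suspend all admitted jobs. The new job and all subsequent arrivals are served by $k$-sharing until none of them remains. We then restart the clock.

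On its own clock, the admitted system has the law of the gated queue under $\pi'$. Interruptions occur at rate $\lambda$ per unit of closed time, and each is an independent busy period of $k$-sharing. By Fact~\ref{fact:ps} and the renewal-reward theorem, such a period has mean length at most $1/(\lambda p_0)$, and its own jobs accrue mean cost $\bar n_k/(\lambda p_0)$. At most $K$ jobs are suspended meanwhile. By~\eqref{eq:mmk}, the expected cost of interruptions per unit of closed time is at most
\[
\frac{K+\bar n_k}{p_0}\le\frac{2kK\cdot e^k}{(1-\rho)^2}\le BK .
\]
At real time $t$, the clock shows at most $t$. Thus, $\cost_t(\pi)\le\cost_t(\pi')$.

The interrupting jobs form a $k$-sharing queue fed by a subset of the arrivals. By monotonicity, $N(t)$ is stochastically at most $K$ plus the stationary M/M/$k$ population, which has a finite second moment.

\subsection{Proof of Lemma~\ref{lem:phases}}\label{app:phases}

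\paragraph{Construction.} Call the queue of $\pi$ the \emph{source} and the other queue the \emph{target}. We run $\pi$ on a simulated source, whose stage lengths and phases are generated privately. The two queues share their arrivals and their sequences of stages. The target copies the simulated gate and service rates, with two exceptions.
\begin{itemize}
\item If a stage ends first in the target, we stop serving that job. The outcome of the stage is withheld from $\pi$ until the stage ends in the simulation.
\item If a stage ends first in the simulation, we stop the simulated clock and close the gate. We serve that job alone, at rate $1$, until its stage ends in the target. We call this period \emph{overtime}. The outcome is then passed to $\pi$.
\end{itemize}
Simultaneous stage ends are handled one at a time. The simulation has the law of the source under $\pi$. The target never holds more jobs than the simulation, so its gate is closed whenever required.

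\paragraph{Analysis.} Outside overtime, the target's cost rate is at most the simulated one. During overtime, it is at most $(B+1)K$.

The two lengths of a stage $v$ are $d_v$ and an Erlang variable with mean $d_v$ and standard deviation $d_v/\sqrt\Phi$. This variable is independent of the history before the stage begins. The stage therefore causes expected overtime at most $d_v/\sqrt\Phi$.

Let $\Sigma_t$ be the sum of $d_v$ over the stages begun by simulated time $t$. By the same independence, $\E[\Sigma_t]$ is the expected total source length of these stages. That length consists of the service already given, whose mean is at most $\cost_t(\pi)$, and the remainders of at most $K$ current stages. Hence, $\E[\Sigma_t]\le\cost_t(\pi)+K\max_vd_v$. The simulated clock is never ahead of the target's, so
\[
\cost_t(\pi')\le\cost_t(\pi)+\frac{(B+1)K}{\sqrt\Phi}\cdot\E[\Sigma_t]\le(1+\eps)\cost_t(\pi)+O(1).
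\]

\subsection{Proof of Lemma~\ref{lem:balance}}\label{app:balance}

\paragraph{A fixed level.} Fix $r\notin\ent$, and call a job \emph{relevant} if its rank is at most $r$. If a job is irrelevant throughout the rest of its stage $v$, then $m_v(r)=r$. In that case it cannot depart at the end of the stage, and its next entry rank is at least $r$, hence above $r$. A job already present can therefore become relevant only when its rank decreases continuously to $r$. We call this a \emph{crossing}.

Thus, $w_r(x_j)$ changes in three ways. It decreases at rate $u_j$ while $j$ is relevant. It has jumps of conditional mean zero at stage ends. It jumps up from zero at crossings. We process simultaneous events one at a time, taking crossings in the order $\prec$. Arrivals add relevant work at mean rate $R_r$. For $H_r=\sum_{\{i,j\}}w_r(x_i)w_r(x_j)$, it follows that
\begin{equation}\label{eq:Hr}
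\E[H_r(t)]=\E\int_0^t\sum_iw_r(x_i)\Big(R_r-\sum_{j\ne i:\,z_j\le r}u_j\Big)ds+\E\sum_{\text{crossings}}w_r(x_j)\sum_{i\ne j}w_r(x_i).
\end{equation}
In the last term, $j$ is the crossing job, and $i$ ranges over the jobs that are already relevant. All expectations are finite, since the number of arrivals is Poisson and the number of stages per job has a geometric tail. For a relevant job $i$,
\[
R_r-\sum_{j\ne i:\,z_j\le r}u_j=-\frac1{a(r)}+u_i+\sum_{j:\,z_j>r}u_j ,
\]
where the last sum includes the dummy job.

\paragraph{Integrating over levels.} We multiply~\eqref{eq:Hr} by $a(r)/r^2$ and integrate over $r$. By~\eqref{eq:wine}, the integrand of its first term becomes
\[
-N+\sum_iu_iG(x_i)+\sum_{i\prec j}u_j\int_0^{z_j}\frac{a(r)w_r(x_i)}{r^2}\,dr .
\]

For the second term, consider job $j$ within a stage $v$. At its crossing of level $r$, we have $y=r-m_v(r)$. For all but finitely many $r$, this gives
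\[
w_r(x_j)=y+m_v(r)-r\,m_v'(r)=r\,(1-m_v'(r)).
\]
Since $u_j\,ds=|dy|=(1-m'_v(r))\,|dr|$, changing variables from level to time yields
\begin{equation}\label{eq:change}
\frac{a(r)\,w_r(x_j)}{r^2}\,|dr|=\frac{a(z_j)}{z_j}\,u_j\,ds .
\end{equation}
On each sample path, only countably many levels are held by some job over a time interval, or are crossed at the moment of an arrival or a stage end. At all other levels, the jobs already relevant at a crossing of $j$ are exactly those with $i\prec j$. The second term therefore becomes
\[
\E\int_0^t\sum_{i\prec j}u_j\,\frac{a(z_j)\,w_{z_j}(x_i)}{z_j}\,ds .
\]
Adding the two parts proves~\eqref{eq:balance}.

\paragraph{The linear identity.} The same accounting for $W_r=\sum_iw_r(x_i)\le M$ gives
\[
\E\int_0^t\sum_{j:\,z_j>r}u_j\,ds+\E\sum_{\text{crossings}}w_r(x_j)=\frac t{a(r)}+\E[W_r(t)] .
\]
We multiply by $a(r)/r^2$, integrate over $r\ge r_0$, and apply~\eqref{eq:change}. This proves~\eqref{eq:linear}.

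\subsection{Proof of Lemma~\ref{lem:lane}}\label{app:lane}

The lane is a $\kappa$-sharing queue with offered load $A=\kappa-\delta\ge1$. By Fact~\ref{fact:ps}, its stationary population is stochastically at most $k-1$ plus a geometric variable of mean $A/\delta$. Its mean $\bar n$ is thus at most $2k/\delta$, and its second moment is at most $8k^2/\delta^2\le\tau^2$. By monotonicity, the same bounds hold at every time for a lane that starts empty.

\paragraph{Part 1.} Let $t_0$ be the last ring before $t$, or $0$ if there is none. A job that is pending at time $t$ belongs to one of three groups: it is in the lane at $t$, it was in the lane at $t_0$, or it is a transfer that arrived during $(t_0,t]$.

The clock is independent of the lane, so the first two groups have second moments at most $\tau^2$. Given $t_0$, the third is bounded by a Poisson variable of mean $\lambda'(t-t_0)$. The time $t-t_0$ is stochastically at most an exponential of mean $T$, and $\lambda'T\le\tau$ by~\eqref{eq:moments}. The third second moment is therefore at most $\tau+2\tau^2\le3\tau^2$. Altogether, $\E[P(t)^2]\le3(\tau^2+\tau^2+3\tau^2)$.

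\paragraph{Part 2.} By monotonicity and Fact~\ref{fact:ps}, the expected time in the lane is at most $Y\bar n/A\le\tau Y$. The expected time in the waiting room is at most $T$.

\paragraph{Part 3.} Delete all jobs from the lane at the stopping time. By monotonicity, this can only increase the time with $n<k$. The resulting lane depends only on future arrivals. The time to the next ring is an independent exponential of mean $T$.

Until that ring, the lane has expected capacity $\kappa T$ and receives expected work $AT$. At the ring, its expected remaining work is at most $r_0\bar n\le\delta T$. Its expected unused capacity is thus at most $2\delta T$. Whenever $n<k$, capacity goes unused at rate $\kappa-n\ge\frac12$. The expected time with $n<k$ is therefore at most $4\delta T$.

\end{document}
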